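\documentclass[pra,twocolumn,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Latency-Limited Phase Measurement with Programmable Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how well the phase of one pulse of light can be measured
by homodyne feedback when the controller has a finite latency. If the
pulse holds $N$ photons on average and lasts $k$ latencies, the
smallest phase variance is of order $N^{-2k/(k+1)}$. A shaped squeezed
pulse and a controller made of two accumulators and look-up tables
attain this order. We prove that no input state, pulse shape or
feedback algorithm does better. Earlier delayed-feedback schemes have
variance of order $1/N$. Here a single update of the local oscillator
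gives $N^{-4/3}$, and $O(\ln N)$ updates give $O(N^{-2}\ln N)$.
\end{abstract}

\maketitle

\section{Introduction}

A feedback measurement can use only the information that has had time
to travel around its loop. Stockton, Armen and Mabuchi \cite{sam} showed
that a field programmable gate array (FPGA) can run non-linear control
laws for quantum optics with a board delay of about 160 ns. One of their
main applications was the adaptive measurement of the phase of a single
pulse. They identified latency as the limit on control bandwidth, but
did not determine what accuracy a given latency permits.

The available theory suggests that the price is high. Without delay,
adaptive detection of $N$ photons can give a variance close to the
Heisenberg order $N^{-2}$. With a fixed delay and a fixed pulse shape,
the variance returns to the shot-noise order $N^{-1}$ \cite{delay}.

In this paper we show that most of this loss can be avoided, and we
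find the exact exponent of the part that cannot. We first state the
problem and the result. We then design a pulse and a controller and
bound their error. Next we prove a matching limit for all designs.
Finally, we spell out the simplest case, in which the local oscillator
is updated once.

\section{Application}

\subsection{Optimal measurement}

A pulse occupies one temporal mode with annihilation operator $a$ and
normalized intensity envelope $u(t)$, $0\le t\le T$. Its state, pure or
mixed, has $\langle a^\dagger a\rangle\le N$ and is rotated by a
uniformly distributed phase $\varphi$. The pulse is detected with unit
efficiency against a strong local oscillator of phase $\Phi(t)$.

The loop has latency $\tau$. Thus $\Phi(t)$ may be any function of the
photocurrent up to time $t-\tau$ and of an independent random seed. We
define the number of \emph{rounds} as
\begin{equation}
k=\lceil T/\tau\rceil .
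\end{equation}
Feedback is possible when $k\ge2$. After the pulse, an estimate
$\hat\varphi$ is computed from the whole record. It is judged by the
Holevo variance
\begin{equation}
V=\bigl|\E\,e^{i(\hat\varphi-\varphi)}\bigr|^{-2}-1 .
\end{equation}
Let $V_{\rm opt}$ be the infimum of $V$ over states, envelopes,
feedback laws and estimates.

\subsection{Feedback delay}

Wiseman \cite{w95} introduced adaptive measurements of this kind. His
algorithm is the gain-scheduled integrator programmed in \cite{sam} and
demonstrated in \cite{armen}. With zero delay and an improved final
estimate (`mark II'), it adds a variance $1/(8N^{3/2})$ to the intrinsic
variance of the state \cite{wk1,wk2}. Berry and Wiseman \cite{bw,thesis}
found numerically that a more elaborate zero-delay algorithm adds only
about $\ln N/(4N^2)$.

The work closest to ours is their study of delays \cite{delay}. They
argued that the added variance is at least about $\tau/(8NT)$ for a flat
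pulse, and their best simulated algorithms approached this value. The
reason is that light arriving within the first latency must be measured
blindly. Dalla Pozza \emph{et al.} \cite{dp} optimized delayed feedback
for several envelopes, but for states with at most one photon.

More recently, Propp and Jackson \cite{pj} pointed out that the Gaussian
form of such measurements prevents them from being exactly canonical.
Multi-stage Gaussian protocols have been analyzed for phase estimation
\cite{rmb} and for tomography with a bounded number of rounds
\cite{cgyz}. Those protocols use many separately prepared probes,
whereas we have one mode and one shot.

\subsection{Achievable accuracy}

\noindent\textbf{Theorem.} \emph{There are absolute constants
$c,C,N_0>0$ such that, for every $k\ge2$:}
\begin{enumerate}
\item[(a)] \emph{$V_{\rm opt}\le C_k\,N^{-2k/(k+1)}$ for all sufficiently
large $N$, where $C_k$ depends only on $k$;}
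\item[(b)] \emph{$V_{\rm opt}\le C\,(\ln N)\,N^{-2k/(k+1)}$ for all
$N\ge N_0$;}
\item[(c)] \emph{$V_{\rm opt}\ge c\,N^{-2k/(k+1)}$ for all $N\ge1$.}
\end{enumerate}
\emph{The upper bounds are attained with a displaced squeezed state.}
\medskip

Parts (a) and (c) fix the order of $V_{\rm opt}$ for every given pulse
length and latency. The total variance falls below the flat-pulse delay
limit of \cite{delay} by a factor of order $N^{(k-1)/(k+1)}$. For
$k\ge4$ it also has a better exponent than the mark II measurement with
no delay at all.

By (b), $k\ge\ln N$ rounds give $V=O(N^{-2}\ln N)$, the order found in
\cite{bw} for instantaneous feedback. By (c), that accuracy requires
$k\ge(2-o(1))\ln N/\ln\ln N$.

Below, $X\lesssim Y$ and $X=O(Y)$ mean that $|X|$ is at most an absolute
constant times $Y$. These constants never depend on $k$ or $N$.

\section{Design}

\subsection{Hardware}

We use an envelope made of $k$ sub-pulses, labelled $j=0,\dots,M$ with
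$M=k-1$. Each has width $[T-(k-1)\tau]/k$, and they are separated by dark
gaps of length $\tau$. The controller therefore knows the result of each
sub-pulse before the next arrives. Together the sub-pulses form a single
mode.

Choose a parameter $\Gamma\ge1$ and put
\begin{equation}
n=\alpha^2=\frac N2,\quad
R=\Bigl(\frac n\Gamma\Bigr)^{\frac2{k+1}},\quad
D=\Gamma R,\quad \eps=\frac Dn .
\end{equation}
We take $\Gamma=1$ for part (a). For part (b) we take $\Gamma=K\ln n$,
with $K$ a large absolute constant. Assume for now that $R\ge16$, which
implies $k\lesssim\ln n$. Note that $R^{M}=\eps^{-2}$, so $\eps\le1/4$.

The energies follow a logistic schedule,
\begin{equation}
r_j=\frac{R^{-j}}{\eps},\qquad s_j=\frac1{1+r_j},\qquad t_j=1-s_j,
\end{equation}
in which $r_j$ falls from $1/\eps$ to $\eps$. Define the weights
\begin{equation}
w_0=s_0,\qquad w_{j+1}=s_{j+1}-s_j=(1-R^{-1})\,t_js_{j+1}.
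\label{w}
\end{equation}
Sub-pulse $j$ carries a fraction $w_j/s_M$ of the energy. The pulse thus
rises geometrically and then falls geometrically. Geometric stage sizes
are a familiar device in batched statistical experiments \cite{batch}.

The mode is prepared in the pure squeezed state with
\begin{equation}
\langle a\rangle=\alpha\sqrt{s_M},\qquad
{\rm Var}(\re a)=\tfrac14+s_M/\eps ,
\end{equation}
whose squeezed quadrature is $\im a$. Its mean photon number is at most
$n+1/\eps\le N$.

\subsection{Software}

Let $a_j$ be the annihilation operator of sub-pulse $j$. The first
sub-pulse is heterodyned. This can be done by setting $\Phi=0$ for its
first half and $\Phi=\pi/2$ for its second half. Call the argument of the
complex result $\theta_1$.

For $j\ge1$ we hold $\Phi=\theta_j+\pi/2$ during sub-pulse $j$. Up to a
fixed factor, the integrated photocurrent is then the measured value
$y_j$ of $\sqrt{w_j}\,\im(a_je^{-i\theta_j})$. Starting from
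$\Theta_0=w_0\theta_1$ and $Y_0=0$, the controller computes
\begin{gather}
\Theta_j=\Theta_{j-1}+w_j\theta_j,\qquad Y_j=Y_{j-1}+y_j,\\
\theta_{j+1}=\frac{\Theta_j}{s_j}+\frac{Y_j}{\alpha s_jt_j}\qquad(j<M),
\label{law}
\end{gather}
and finally reports
\begin{equation}
\hat\varphi=\frac{\Theta_M+Y_M/\alpha}{s_M}.
\label{est}
\end{equation}
All coefficients can be stored in look-up tables. Between the arrival of
$y_j$ and the output of $\theta_{j+1}$, only one multiplication and one
addition are needed.

Equation (\ref{law}) is the running estimate $(\Theta_j+Y_j/\alpha)/s_j$
plus a correction $Y_j/(\alpha t_j)$ that drives $Y$ to zero by the end of
the pulse. The correction is needed because a phase-squeezed state has
an uncertain amplitude, so a large $Y_M$ cannot be converted accurately
into an angle. The zero-delay algorithm of \cite{bw} also steers away
from the best running estimate.

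\subsection{Error analysis}

The state has a positive Wigner function. For fixed angles, the joint
density of one quadrature from each sub-pulse is a marginal of that
function. For adaptive angles it is the same expression, with each angle
evaluated on the earlier results. We may therefore sample the Wigner
function once and let the detectors read the sample.

By covariance we set $\varphi=0$ and take $\theta_1\in(-\pi,\pi]$. The
Wigner variable of $\sqrt{w_j}\,a_j$ can be written
\begin{equation}
w_j\rho+\zeta_j,\qquad \zeta_j=p_j+iq_j .
\end{equation}
Here $\rho$, the individual $p_j$, and the vector $(q_j)$ are independent
Gaussians. The amplitude $\rho$ has mean $\alpha$ and variance $1/\eps$.
The other variables are centred, with
\begin{equation}
\E p_j^2=\frac{w_j}4,\quad \E q_j^2\le\frac{w_j}4,\quad
\E\Bigl(\sum_{j=0}^Mq_j\Bigr)^2\le\frac\eps{16}.
\label{noise}
\end{equation}
The last inequality expresses the squeezing. The heterodyne result is
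$w_0\rho+\zeta_0+\nu$, where $\nu$ is independent vacuum noise of variance
$w_0/4$ per quadrature. The relative amplitude error
$\kappa=\rho/\alpha-1$ has variance $1/D$.

\subsubsection{Recursions}

For $j\ge1$ we have exactly $y_j=-\rho w_j\theta_j+g_j$, with
\begin{equation}
g_j=\rho w_j(\theta_j-\sin\theta_j)+q_j\cos\theta_j-p_j\sin\theta_j .
\label{g}
\end{equation}
Put $g_0=\rho w_0\theta_1$ and $G_j=\sum_{i\le j}g_i=Y_j+\rho\Theta_j$.
The control law and the estimate become
\begin{align}
\rho\theta_{j+1}&=\frac{G_j}{s_j}+\frac{Y_j}{t_j}
 +\frac{\kappa Y_j}{s_jt_j},\label{th}\\
Y_{j+1}&=\Bigl(\frac{t_{j+1}}{t_j}-\frac{\kappa w_{j+1}}{s_jt_j}\Bigr)Y_j
 +g_{j+1}-\frac{w_{j+1}}{s_j}G_j,\label{Y}\\
s_M\rho\hat\varphi&=G_M+\kappa Y_M .\label{fin}
\end{align}
Let $\hat Y_j=Y_j/\sqrt{s_jt_j}$ and $\lambda=\frac14+|\kappa|\sqrt R$.
Using (\ref{w}) and $t_j=r_js_j$ in (\ref{Y}) gives
\begin{equation}
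|\hat Y_{j+1}|\le\lambda|\hat Y_j|
+\sqrt R\Bigl(\frac{|g_{j+1}|}{\sqrt{w_{j+1}}}
+\frac{|G_j|}{\sqrt{s_j}}\Bigr).
\label{Yhat}
\end{equation}

For $j<M$ define $\mu_j^2=r_j+R/r_j$. We have
$w_{j+1}\le\min(r_j,R/r_j)$, and the $r_j$ are geometric with
$R\ge16$. Hence
\begin{equation}
w_{j+1}\mu_j^2\le2R,\quad
\sum_{j<M}\mu_j\lesssim\frac1{\sqrt\eps},\quad
\sum_{i\le j}\sqrt{w_i}\lesssim\sqrt{s_j}.
\label{sums}
\end{equation}

\subsubsection{Stability}

Except with probability $2n^{-2}$, we have $\kappa^2\le4\ln n/D$. For
large $n$ this implies $|\kappa|\le1/2$. Condition on such a value of
$\rho$, and let $\|\cdot\|_p$ denote the conditional $L^p$ norm. Put
\begin{equation}
\Lambda=(1+\lambda)\sum_{i=0}^{k-1}\lambda^i .
\end{equation}
If $\Gamma=K\ln n$ with $K\ge64$, then $\lambda\le1/2$ and $\Lambda\le3$.
If $\Gamma=1$ and $k$ is fixed, then $\Lambda$ is at most a power of
$\ln n$.

Let $E_j$ be the event that $\theta_i^2\le\eta/(\Lambda\sqrt R)$ for
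$1\le i\le j$, where $\eta$ is a small absolute constant. ($E_0$ is the
sure event.) We claim that there is an absolute constant $b$ such that,
for all $p\ge2$,
\begin{align}
\|1_{E_j}g_j\|_p&\le b\sqrt{p\,w_j},\label{i1}\\
\|1_{E_j}\hat Y_j\|_p&\lesssim b\sqrt{pR}\;\Lambda/(1+\lambda),\label{i2}\\
\|1_{E_j}\theta_{j+1}\|_p&\lesssim b\sqrt p\,\Lambda\mu_j/\alpha
\qquad(j<M).\label{i3}
\end{align}

The inequality $|\arg(1+x)|\le\pi|x|$ gives $|g_0|\le\pi|\zeta_0+\nu|$,
which is (\ref{i1}) for $j=0$. Suppose (\ref{i1}) holds up to $j$. Then
(\ref{sums}) gives $\|1_{E_i}G_i\|_p\lesssim b\sqrt{ps_i}$ for $i\le j$.
Iterating (\ref{Yhat}) from $\hat Y_0=0$ gives (\ref{i2}). Inserting these
bounds in (\ref{th}) gives (\ref{i3}), because
\[
\frac1{s_j}\le2\mu_j^2,\qquad \frac{Rs_j}{t_j}\le\mu_j^2,\qquad
\frac1{s_jt_j}\le2\mu_j^2 .
\]
On $E_{j+1}$, Eq.~(\ref{g}) implies
\[
|g_{j+1}|\le|\zeta_{j+1}|
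+\frac{\eta\rho w_{j+1}}{6\Lambda\sqrt R}\,|\theta_{j+1}| .
\]
By (\ref{i3}) and (\ref{sums}), the restriction of $g_{j+1}$ to $E_{j+1}$
has norm at most $C'(1+\eta b)\sqrt{pw_{j+1}}$, with $C'$ absolute. Taking
$b\ge2C'$ and $\eta\le1/(2C')$ closes the induction.

Since $\mu_j^2/n\le2/D$, Markov's inequality and (\ref{i3}) give
\begin{equation}
P(E_j\setminus E_{j+1}\mid\rho)\le
\biggl(\frac{C''p\,\Lambda^3}{\Gamma\sqrt R}\biggr)^{p/2},
\end{equation}
with $C''$ absolute. Take $p=3\ln n$. The bracket is at most $e^{-2}$ in
case (b) if $K$ is large, and in case (a) if $n$ is large. Thus $E_M$
fails with probability at most $kn^{-3}\le n^{-2}$.

\subsubsection{Final variance}

Summing (\ref{g}), we obtain
\begin{align}
G_M={}&\Bigl(g_0-q_0+\sum_{j=0}^Mq_j\Bigr)
-\sum_{j=1}^Mp_j\sin\theta_j\nonumber\\
&+\sum_{j=1}^M\bigl[\rho w_j(\theta_j-\sin\theta_j)
-q_j(1-\cos\theta_j)\bigr].
\end{align}
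We bound the three parts in $L^2$ on $E_M$. The first is $O(\sqrt\eps)$,
by (\ref{noise}), (\ref{i1}) and $w_0\le\eps$.

The second part agrees on $E_M$ with $\sum_j1_{E_j}p_j\sin\theta_j$. Both
$E_j$ and $\theta_j$ depend only on $\nu$, the $q_i$, and
$p_0,\dots,p_{j-1}$. The terms are therefore orthogonal, and the squared
norm is
\[
\lesssim\Lambda^2\sum_jw_j\mu_{j-1}^2/n\lesssim\Lambda^2kR/n .
\]

By H\"older's inequality and (\ref{sums}), the third part has norm
\[
\lesssim\frac{\Lambda^3}n\sum_j
\bigl(w_j\mu_{j-1}^3+\sqrt{w_j}\,\mu_{j-1}^2\bigr)
\lesssim\frac{\Lambda^3R}{n\sqrt\eps}\le\Lambda^3\sqrt\eps .
\]
Finally, $s_Mt_M\le\eps$ and (\ref{i2}) give
$\|1_{E_M}\kappa Y_M\|_2\lesssim\Lambda\sqrt\eps$. Equation (\ref{fin})
now yields
\begin{equation}
\E\bigl[1_{E_M}\hat\varphi^2\mid\rho\bigr]\lesssim
\Lambda^6\,\frac{(\Gamma+k)R}{n^2}.
\label{var}
\end{equation}

The excluded events contribute $O(n^{-2})$ to $1-\E\cos\hat\varphi$.
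Once that quantity is below $1/2$, we have
$V\lesssim1-\E\cos\hat\varphi$. Also $R/n^2\le n^{-2k/(k+1)}$.

For $\Gamma=1$, the variable $\kappa\sqrt R$ is standard normal, so
$\E\Lambda^6$ is bounded in terms of $k$ alone. This proves (a).

For $\Gamma=K\ln n$, we have $\Lambda\le3$ and $k\lesssim\ln n$. This
proves (b) when $R\ge16$. If $k$ is too large for that condition, we use
only the largest number of rounds that satisfies it. Then $R\le256$, and
(\ref{var}) gives $V\lesssim N^{-2}\ln N$. This completes (b).

\section{Limits on Any Design}

We now prove (c). We first show that a detector which is accurate for
some state must return nearly the same sufficient statistics on most
shots, up to a rotation. We then send a coherent state into the same
detector and show that $k$ rounds cannot steer the statistics so
precisely. The symbols $n$, $\alpha$, $\eps$ and $D$ play the same roles as
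before, but are defined afresh.

\subsection{Sufficient statistics}

Use the scaled time $v=\int_0^tu$, and let $I$ be the scaled
photocurrent. Define
\begin{equation}
A_v=\int_0^ve^{i\Phi}I\,ds,\qquad B_v=-\int_0^ve^{2i\Phi}ds ,
\end{equation}
and write $A=A_1$, $B=B_1$.

We use the following description of adaptive detection \cite{w96,wk2}.
Let $Q$ be the law of the record, including the seed, for a vacuum input.
For the input $\sum_mc_m|m\rangle$ the law is
$|\sum_m\bar c_mf_m|^2\,Q$, where
\begin{equation}
f_m=\langle m|\exp\bigl(Aa^\dagger+\tfrac12Ba^{\dagger2}\bigr)|0\rangle .
\end{equation}
In particular, each $f_m$ has unit norm in $L^2(Q)$. For a coherent input
$|z\rangle$, the current is $I\,dv=2\re(ze^{-i\Phi})dv+dW$, with $W$ a
Wiener process.

Applying $a$ to the exponential gives the recurrence
\begin{equation}
\sqrt{m+1}\,f_{m+1}=Af_m+B\sqrt m\,f_{m-1}.
\label{rec}
\end{equation}

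\subsection{Number states}

Let $L=\lceil KN^{k/(k+1)}\rceil$, where $K$ is now a new large absolute
constant. Suppose that some design achieves
\begin{equation}
V\le(100L)^{-2}.
\label{hyp}
\end{equation}
We will reach a contradiction, which proves (c). The implied constants
below do not depend on $K$.

Shift $\hat\varphi$ so that $S=\E e^{i(\hat\varphi-\varphi)}$ is positive.
For a pure input put $u_m=\bar c_me^{-im\hat\varphi}f_m$, with $u_{-1}=0$.
Averaging over $\varphi$ gives $S=\sum_m\E_Q[u_m\bar u_{m+1}]$. Hence, with
norms in $L^2(Q)$,
\begin{equation}
\sum_{m\ge-1}\|u_{m+1}-u_m\|^2=2(1-S)\le V .
\end{equation}
For a mixed input the same holds on average over its pure components.

Divide the integers $m\ge-1$ into consecutive blocks of length $4L$. By
Markov's inequality, the blocks that meet $[0,2N]$ carry at least half of
the photon number distribution. So for one such block $J$, and one pure
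component,
\[
\sum_{m,m+1\in J}\|u_{m+1}-u_m\|^2\le2V\sum_{m\in J}|c_m|^2
\]
with $c_{\max}=\max_J|c_m|>0$. The Cauchy--Schwarz inequality and
(\ref{hyp}) give
\[
\sum_{m,m+1\in J}\|u_{m+1}-u_m\|\le0.06\,c_{\max}.
\]
It follows that $|c_m|\ge0.94\,c_{\max}$ throughout $J$. In particular
$-1\notin J$, so $4L-1\le\min J\le2N$.

Write $J=\{n-3L,\dots,n+L-1\}$, so that $6L\le n\le4N$, and put
\begin{equation}
\alpha=\sqrt n,\qquad \eps=n/L^2,\qquad D=n\eps .
\end{equation}
Since $k\ge2$, we have $L\ge KN^{2/3}$ and $\eps\le4/K^2$. We take $K$ large
enough that $\eps\le1/128$.

The unit vectors $F_m=u_m/|c_m|$ satisfy
\[
|c_mc_{m+1}|\,\|F_{m+1}-F_m\|^2\le\|u_{m+1}-u_m\|^2 .
\]
The function $U=\sum_{m,m+1\in J}|F_{m+1}-F_m|$ therefore has
$\|U\|\le0.07$. Call a record \emph{regular} if $2U<|F_n|$.

On the other records, $|F_m|\le3U$ for all $m\in J$. A number state
$|m\rangle$ with $m\in J$ therefore gives an irregular record with
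probability at most $9\|U\|^2<1/16$.

From now on, the input is a coherent state of amplitude $\alpha$ and
uniform phase $\varphi$. On average over $\varphi$ this is a Poisson mixture
of number states, whose mass outside $J$ is at most $n/L^2=\eps$. Thus
\begin{equation}
P(\text{regular})\ge7/8 .
\label{reg}
\end{equation}

\subsection{Regular records}

Put $\tilde A=Ae^{-i\hat\varphi}$ and $\tilde B=Be^{-2i\hat\varphi}$. Define
the fixed numbers
\[
x_m=\sqrt{m+1}\;e^{i(\arg c_{m+1}-\arg c_m)} .
\]
Then (\ref{rec}) reads
$x_mF_{m+1}=\tilde AF_m+\tilde B\bar x_{m-1}F_{m-1}$. On a regular record
$|F_m|>U$ throughout $J$. Dividing by $F_m$, we find that the residuals
$e_m=\tilde A+\tilde B\bar x_{m-1}-x_m$ obey
\begin{equation}
\sum_{n-3L<m<n}|e_m|\le2\alpha .
\label{res}
\end{equation}

Fix one regular record, mark its values with $\circ$, and put
$\chi^2=1-|A_\circ|^2/(4n)$. We will show that $\chi^2\ge L/(4n)$ and that
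every regular record satisfies
\begin{equation}
\begin{gathered}
1-|B|\le64\eps\chi,\qquad|\tilde B-\tilde B_\circ|\le64\eps\chi,\\
|\tilde A-\tilde A_\circ|\lesssim\alpha\eps\chi .
\end{gathered}
\label{rigid}
\end{equation}

Let $h_m=|x_m-\tilde A_\circ/2|$. The parallelogram law, together with
$x_m-\tilde A_\circ=\tilde B_\circ\bar x_{m-1}-e_m^\circ$, gives
\begin{equation}
\Bigl|h_m^2-\frac{m+1+|B_\circ|^2m}2+\frac{|A_\circ|^2}4\Bigr|
\le2\alpha|e_m^\circ| .
\end{equation}
Let $J'=\{n-3L+1,\dots,n-2L\}$. By (\ref{res}), at least half of the
$m\in J'$ have $|e_m^\circ|+|e_{m+L}^\circ|\le4\alpha/L$. For these $m$ the
two error terms total at most $8\eps L\le L/4$, so
\[
h_{m+L}^2-h_m^2\ge L/4,\qquad h_m^2\le h_{m+L}^2\le n\chi^2 .
\]
This proves $\chi^2\ge L/(4n)$. It also shows that $d_m=x_{m+L}-x_m$ has
$|d_m|\ge h_{m+L}-h_m\ge L/(8\alpha\chi)$ for these $m$. Therefore
\begin{equation}
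\sum_{m\in J'}|d_m|\ge\frac{\alpha}{16\eps\chi}.
\label{lever}
\end{equation}

For any regular record, subtracting residuals in (\ref{res}) gives
\begin{equation}
\sum_{m\in J'}|d_{m+1}-\tilde B\bar d_m|\le2\alpha .
\end{equation}
Comparison with the marked record yields
$|\tilde B-\tilde B_\circ|\sum_{J'}|d_m|\le4\alpha$. Since
$\sum_{J'}|d_{m+1}|\ge\sum_{J'}|d_m|-2\alpha$, we also have
$(1-|B|)\sum_{J'}|d_m|\le4\alpha$. With (\ref{lever}), these are the first
two bounds in (\ref{rigid}).

For the third, choose $m$ with $|e_m|+|e_m^\circ|\le4\alpha/L$. Then
$|\tilde A-\tilde A_\circ|\le\alpha|\tilde B-\tilde B_\circ|+4\alpha/L$, and
$1/L\le\eps\chi$ because $n\ge4L$.

We will use three consequences of $\chi^2\ge L/(4n)$:
\begin{equation}
\chi^2D\ge1,\qquad\alpha\chi^2\ge1,\qquad\eps\le\chi\le1 .
\label{chi}
\end{equation}
The bound $\eps\le\chi$ holds because $4n^3/L^5\le256/K^5$.

\subsection{A single round}

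Let $v_j$ be the scaled time at $t=\min(j\tau,T)$, so that $v_0=0$ and
$v_k=1$. Consider one round $(v',v]=(v_{j-1},v_j]$. Because of the
latency, $\Phi$ is determined throughout this round by the seed and the
record up to $v'$.

Put $r(s)=\min\{n,(1-s)/s\}$. We claim that
\begin{equation}
r(v')\lesssim D\,[\,r(v)+\eps\,].
\label{step}
\end{equation}
If $v<\eps$, then $Dr(v)\ge n/2$ and there is nothing to prove. So let
$v\ge\eps$, and define
\begin{gather*}
\Delta^2=v^2D\,[\,r(v)+\eps\,]=Dv(1-v)+D\eps v^2,\\
\vartheta^2=\eps\chi(1-v)/v .
\end{gather*}
These quantities satisfy
\begin{equation}
\alpha\eps\le2\Delta,\qquad\alpha v\vartheta\le\Delta .
\label{Del}
\end{equation}

\subsubsection{What the controller must achieve}

Write $B_s=-|B_s|e^{2i\psi_s}$ and $\beta_s=\varphi-\psi_s$, and let
$\xi_s=\int_0^se^{i\Phi}dW$. For the coherent input,
\begin{equation}
A_se^{-i\psi_s}=\alpha\bigl(se^{i\beta_s}+|B_s|e^{-i\beta_s}\bigr)
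+\xi_se^{-i\psi_s}.
\label{Av}
\end{equation}
Denote the real part of this quantity by $X_s$. The angle $\psi_s$ is
defined modulo $\pi$, which does not affect $|X_s|$. Note that $B_v$ and
$\psi_v$ are already known at time $v'$.

The It\^o isometry gives $\E|\xi_1|^2=1$ and
$\E|\xi_v-v\xi_1|^2=v(1-v)$. Let $\mathcal E$ be the event that the record
is regular and
\[
|\xi_1|\le4,\qquad|\xi_v-v\xi_1|\le4\sqrt{v(1-v)} .
\]
By (\ref{reg}), $P(\mathcal E)\ge3/4$. The estimates in the rest of this
subsection hold on $\mathcal E$.

Taking moduli in (\ref{Av}) at $s=1$ and using (\ref{rigid}) gives
\[
|\cos\beta_1|=\sqrt{1-\chi^2}+O(\eps\chi+1/\alpha).
\]
For $x,x_0\in[0,\pi]$ we have
$|\cos x-\cos x_0|\ge|x-x_0|\sin(x_0)/\pi$. Hence
\begin{equation}
\beta_1=\pm\arcsin\chi+O\Bigl(\eps+\frac1{\alpha\chi}\Bigr)\pmod\pi ,
\label{beta}
\end{equation}
and $|\sin\beta_1|\lesssim\chi$ by (\ref{chi}).

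Next, the Cauchy--Schwarz inequality applied to
\[
B_v-vB=-\int_0^1(1_{[0,v]}-v)(e^{2i\Phi}+B)\,ds
\]
gives $|B_v-vB|^2\le v(1-v)(1-|B|^2)$. Since $|B|\ge1/2$, we may choose the
branch of $\psi_1$ so that
\begin{equation}
|\beta_v-\beta_1|\lesssim\vartheta .
\label{angle}
\end{equation}
The triangle inequality also gives
\begin{equation}
v-|B_v|\le1-|B|\le64\eps\chi .
\label{radial}
\end{equation}

We now compare $X_v$ with $vX_1$. By (\ref{Av}), (\ref{angle}) and
(\ref{radial}),
\[
|X_v-vX_1|\lesssim\alpha v(\chi\vartheta+\vartheta^2)+\alpha\eps\chi
+\sqrt{v(1-v)}+v\vartheta .
\]
Each term is $O(\chi\Delta)$, by (\ref{chi}) and (\ref{Del}).

The value $|X_1|$ is unchanged when $(A,B)$ is replaced by
$(\tilde A,\tilde B)$. Since $|A_\circ|\le2\alpha$, Eq.~(\ref{rigid}) shows
that $|X_1|$ lies within $O(\alpha\eps\chi)$ of its value $X_\circ$ on the
marked record. Thus
\begin{equation}
\bigl|\,|X_v|-vX_\circ\bigr|\lesssim\chi\Delta .
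\label{target}
\end{equation}

\subsubsection{Shot noise}

Let $w=v-v'$. Given $\varphi$, the seed and the record up to $v'$, the
variable $X_v$ is Gaussian with variance
\[
\int_{v'}^v\cos^2(\Phi-\psi_v)\,ds\ge w-\tfrac12(v-|B_v|).
\]

Suppose $w>64\eps\chi$. The variance is then at least $w/2$ whenever
$v-|B_v|\le64\eps\chi$. That condition is decided at time $v'$, and it
holds on $\mathcal E$. So (\ref{target}) gives
$3/4\le P(\mathcal E)\lesssim\chi\Delta/\sqrt w$, that is,
\begin{equation}
w\lesssim\chi^2\Delta^2 .
\label{shot}
\end{equation}
If $w\le64\eps\chi$, the same bound holds because
$\chi^2\Delta^2\ge\chi^2D\eps/4\ge\eps/4$.

When $v<2v'$, Eq.~(\ref{shot}) gives
\[
r(v')-r(v)\le\frac{w}{vv'}\lesssim\frac{\Delta^2}{v^2},
\]
which proves (\ref{step}) in this case.

\subsubsection{Phase uncertainty}

Now let $v\ge2v'$. We use the standard fact that limited information
prevents an estimation error from concentrating; a similar step appears
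in \cite{cgyz}.

Changing $\varphi$ by $h$ changes the drift of $I$ by at most $2\alpha|h|$.
The two laws of the record up to $v'$ then have relative entropy at most
$2nv'h^2$. By Pinsker's inequality, their total variation distance is at
most $\alpha\sqrt{v'}\,|h|$.

Since $\varphi$ is uniform and $\psi_v$ is known at $v'$, the same bound
holds between the law of $\beta_v=\varphi-\psi_v$ and its translate by $h$.
Averaging over $0\le h\le H\le2\pi$ shows that, for any set $\Omega$ on the
circle,
\[
P(\beta_v\in\Omega)\le|\Omega|/H+\alpha\sqrt{v'}\,H .
\]
Choose $H=1/[4(1+\alpha\sqrt{v'})]$. Then a set of probability $3/4$ must
have length at least $H/2$.

By (\ref{beta}) and (\ref{angle}), on $\mathcal E$ the angle $\beta_v$ lies in
a fixed set of length $O(\vartheta+\eps+1/(\alpha\chi))$. Multiplying by
$\alpha v$ and using (\ref{Del}), we find
\begin{equation}
\frac{\alpha v}{1+\alpha\sqrt{v'}}\lesssim\Delta+\frac v\chi\lesssim\Delta .
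\end{equation}
The last step uses $v\le\sqrt v\le\sqrt{2w}$ and (\ref{shot}). The square of
the left side is at least $v^2r(v')/4$. This completes the proof of
(\ref{step}).

\subsection{All rounds}

By (\ref{step}), there is an absolute constant $C_0\ge1$ such that
\[
r(v_{j-1})+\eps\le C_0D\,[\,r(v_j)+\eps\,]
\]
in every round. Since $r(0)=n$ and $r(1)=0$, the $k$ rounds together give
$n\le(C_0D)^k\eps$. With $\eps=D/n$, this implies $n^2\le(C_0D)^{k+1}$.
Substituting $D=n^2/L^2$ and $n\le4N$ yields
\begin{equation}
L^2\le C_0\,n^{2k/(k+1)}\le16\,C_0\,N^{2k/(k+1)} .
\end{equation}
This contradicts the definition of $L$ when $K^2>16C_0$. Hence (\ref{hyp})
is impossible, and (c) is proved.

\section{Specific Example: One Update}

The case $k=2$ needs only a pulse slightly longer than the loop delay.
With $\Gamma=1$ we have $R=n^{2/3}$ and $\eps=n^{-1/3}$. A precursor of about
$n^{2/3}$ photons is heterodyned to give $\theta_1$. One latency later, the
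rest of the mode is homodyned at $\Phi=\theta_1+\pi/2$. The estimate
(\ref{est}) reduces to
\begin{equation}
\hat\varphi=\theta_1+\frac{y_1}{\alpha s_1}.
\end{equation}

The exponent reflects a balance between two errors. A precursor with $D$
photons removes part of the squeezed mode, which costs a variance of
order $D/n^2$. It also leaves a pointing error of order $D^{-1/2}$.
Multiplied by the relative amplitude noise $D^{-1/2}$, this costs a variance
of order $D^{-2}$. The two agree at $D=n^{2/3}$, where $V$ is of order
$N^{-4/3}$. Part (c) shows that no other state or algorithm improves on
this order.

The complete loop in \cite{sam} has a delay below $1\,\mu$s. At that
latency, the optimal orders for a few pulse lengths are as follows.
\begin{center}
\begin{tabular}{c|cccc}
$T$ ($\mu$s) & 2 & 3 & 4 & 10\\ \hline
\rule{0pt}{2.6ex}$V_{\rm opt}$ & $N^{-4/3}$ & $N^{-3/2}$ & $N^{-8/5}$ & $N^{-20/11}$
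\end{tabular}
\end{center}
A flat pulse of any of these lengths is limited to order $N^{-1}$
\cite{delay}. There is no conflict with that work, because our envelope
places only a fraction of order $\eps$ of the light in the first round.

\section{Summary}

We have found the order of the best single-shot phase variance that
homodyne feedback can reach at a given latency. For a pulse lasting $k$
latencies it is $N^{-2k/(k+1)}$, optimized over all single-mode states,
envelopes and algorithms. The controller that attains it needs only
accumulators and look-up tables of the kind described in \cite{sam}.

The result is theoretical, and no experiment or simulation is reported.
We have not optimized the constants, so we make no claim about the photon
number at which the advantage begins. When $k$ grows with $N$, our bounds
differ by a factor of at most order $\ln N$. We have also assumed unit
efficiency and a pure squeezed input for the design. Any fixed loss adds
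a variance of order $1/N$ \cite{wk1}, so in practice the gain is confined
to the range in which delay, rather than loss, is the dominant error.

\end{document}
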